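# Efficiency at maximum power of quantum Carnot engines with optimal local adiabats

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how small the nonadiabatic dissipation of a quantum Carnot engine (QCE) can be made, and what efficiency at maximum power follows, without postulating a dissipation law. The working substance is a $D$-dimensional lattice of $d$-level systems, and any bounded nearest-neighbor interaction may be applied on the adiabats. If the heat capacities at the two ends of an adiabat differ, the least entropy production per site in time $t$ is $t^{-D}$, up to a power of $\ln t$. For cycles with a small entropy stroke, we optimize over all protocols. The efficiency at maximum power, averaged over the logarithm of the stroke, then lies between $\frac{D\eta_C}{D+1}$ and $\frac{D\eta_C}{D+1-\eta_C}$, where $\eta_C$ is the Carnot efficiency. The familiar bounds $\frac{\eta_C}{2}$ and $\frac{\eta_C}{2-\eta_C}$ are the case $D=1$. For $\eta_C<1-1/D$, the new lower bound lies above the familiar upper bound.

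PACS numbers: 05.70.Ln, 05.30.-d

## I. INTRODUCTION

An engine running between temperatures $T_h$ and $T_c$ cannot exceed the Carnot efficiency $\eta_C=1-T_c/T_h$, and a quasistatic cycle reaches this value only by giving up all power. Since the work of Curzon and Ahlborn [1], the efficiency at maximum power, $\eta_m$, has served as the finite-time benchmark. When each isotherm produces entropy in inverse proportion to its duration, it obeys [2,3]

$$
\frac{\eta_C}{2}\le\eta_m\le\frac{\eta_C}{2-\eta_C}.\tag{1}
$$

Quantum engines also suffer from inner friction on their adiabats [4]. Wang, He and Wu [5] included it by assigning an entropy production $\Sigma_a/t$ to an adiabat of duration $t$, and they found Eq. (1) again; see also Ref. [6]. If a law $t^{-\alpha}$ is assumed instead, the bounds become $\alpha\eta_C/(\alpha+1)$ and $\alpha\eta_C/(\alpha+1-\eta_C)$ [7,8], and the full power–efficiency region is known [9]. Values of $\alpha$ have been derived for particular isothermal [10] and adiabatic [11] protocols. Other engine designs can bring $\eta_m$ close to $\eta_C$ [12]. These results leave open which law holds for the best possible adiabat of a many-body QCE.

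The question is nontrivial whenever the level spacings do not all change in the same ratio. An infinitely slow adiabat of a single particle then ends in a non-Gibbs state, and the next thermal contact is irreversible [13,14]. Collective operations on many particles can remove this loss [15], with finite-size corrections governed by the variance of the surprisal [16]. In ergodic theory the same variance obstructs short-range codes between random processes of equal entropy [17]. Collective operations take time, however, because information travels at finite speed. Shiraishi and Tajima [18] used finite speed inside a *reservoir* to bound the efficiency, a constraint that disappears for Markovian reservoirs.

In this paper we show that locality inside the *working substance* fixes the exponent at $\alpha=D$. We prove a lower bound on the dissipation of every local protocol and construct a protocol that meets it up to logarithms, Eq. (14). We then maximize the power over all protocols and obtain the efficiency bounds of Eq. (22).

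## II. EFFICIENCY AT MAXIMUM POWER OUTPUT

We set $\hbar=k_B=1$. The working substance consists of $N=L^D$ noninteracting systems on a cube in $\mathbb Z^D$. Each has levels $E_i(X)$, $i=0,\dots,d-1$, that depend smoothly on an external parameter $X$. Its equilibrium state is $p^{\otimes N}$ with $p_i\propto e^{-E_i/T}$. The entropy and heat capacity per site are

$$
s(p)=-\sum_ip_i\ln p_i,\qquad c(p)=\sum_ip_i(\ln p_i)^2-s(p)^2 .
$$

As in Ref. [5], the cycle $1\to2\to3\to4\to1$ passes through four equilibrium states, with 1 and 2 at $T_h$ and 3 and 4 at $T_c$. We take $s_2=s_3$ and $s_4=s_1=s_2-\Delta s$. Heat, work and power are given per site.

An adiabat of duration $t$ is any unitary $U$ generated by

$$
H(t')=\sum_jh_j(t')+\sum_{\langle jk\rangle}h_{jk}(t'),\qquad \|h_{jk}\|\le1,\qquad 0\le t'\le t.\tag{2}
$$

The bound on the nearest-neighbor terms sets the unit of time. The on-site terms are unrestricted, so all four equilibrium states may be taken diagonal in one basis.

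An adiabat from $p$ to $q$ ends in the state $\rho=Up^{\otimes N}U^\dagger$. The substance then touches the reservoir and relaxes at fixed $X$ to $q^{\otimes N}$. This produces the entropy

$$
\sigma(U)=\frac1NS(\rho\|q^{\otimes N})=\frac1N\operatorname{Tr}(\rho K_q)-s(p),\qquad K_q=-\sum_j\ln q^{(j)},\tag{3}
$$

where $S(\cdot\|\cdot)$ is the relative entropy. We write $\sigma_{\min}(t)$ for the infimum over Eq. (2). It is nonincreasing, since a stroke can be prolonged with $H=0$.

We idealize each relaxation as complete after a fixed time $t_0$. About the isotherms we assume only two things:

- Their entropy productions $\sigma_{12}$ and $\sigma_{34}$ are nonnegative.
- A sudden change of $X$ followed by relaxation is an allowed protocol.

The heats and the work are then

$$
Q_h=T_h(\Delta s-\sigma_{41}-\sigma_{12}),\qquad Q_c=T_c(\Delta s+\sigma_{23}+\sigma_{34}),\qquad W=Q_h-Q_c .\tag{4}
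$$

The power is $P=W/\tau$, with $\tau$ the period, and the efficiency is $\eta=W/Q_h$.

We consider adiabats with $s(p)=s(q)=s$ and $c(p)\ne c(q)$. Neither state is then uniform, so both heat capacities are positive. Such pairs exist for $d\ge3$. For example, take $(1-2a,a,a)$ and $(\frac{1-a'}2,\frac{1-a'}2,a')$ with a common entropy just above $\ln2$. As $a'\to0$, only the second heat capacity tends to zero.

Below, $C$ denotes constants independent of time and size. They can be chosen uniformly on compact sets of such pairs. "Polylog $n$" means at most a constant times a fixed power of $\ln n$.

***A lower bound on the dissipation.*** We use the Lieb–Robinson bound in the following form [19]. There is a $v$, depending only on $D$, such that for any Hermitian $O$ supported on a set $Z$ there is a Hermitian $O_r$, supported within distance $r$ of $Z$, with

$$
\|U^\dagger OU-O_r\|\le C|Z|\,\|O\|\,e^{vt-r}.\tag{5}
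$$

For a cube $A$, let $A^-$ be the cube left after removing $r+1$ layers from each face. Following Ref. [20], write $U=(U_A\otimes U_{A^c})V$. Here $U_A$ and $U_{A^c}$ are generated by the terms inside and outside $A$, and $V$ is generated by the boundary bonds in the interaction picture. Truncating each of these bonds with Eq. (5) turns $V$ into a unitary that acts trivially on $A^-$. The error is at most $Ct|A|e^{vt-r}$. To this accuracy in trace distance, the reduced state on $A$ is

$$
\rho_A\simeq U_A\big(p^{\otimes A^-}\otimes\omega\big)U_A^\dagger\tag{6}
$$

for some state $\omega$ of the shell $A\setminus A^-$.

Next we compare spectra. For a state $\mu$ with eigenvalues $\lambda_k$, let $Y_\mu$ be the random variable equal to $-\ln\lambda_k$ with probability $\lambda_k$. Let $\Delta=\frac12\|\mu-\mu'\|_1$. For any interval $I$, and $I^+$ its enlargement by $\ln3$ on both sides,

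$$
\Pr(Y_{\mu'}\in I^+)\ge\Pr(Y_\mu\in I)-3\Delta.\tag{7}
$$

Indeed, the ordered eigenvalues satisfy $\sum_k|\lambda_k-\lambda_k'|\le2\Delta$ [21]. The indices with $-\ln\lambda_k\in I$ therefore carry $\lambda'$-weight at least $\Pr(Y_\mu\in I)-\Delta$. Those with $\lambda'_k>3\lambda_k$ carry $\lambda'$-weight at most $3\Delta/2$, and those with $\lambda_k'<\lambda_k/3$ at most $\Delta/2$. This proves Eq. (7).

Let $\gamma^4>1$ be the ratio of the larger heat capacity to the smaller. Denote the corresponding states by $p_>$ and $p_<$. Suppose that $\mu=p_<^{\otimes n}$, and that $\mu'$ is unitarily equivalent to $p_>^{\otimes m}\otimes\omega$ with $m\ge n/\gamma^2$. Take $I$ centered at $ns$, with half-width $\sqrt{nc(p_<)}$.

By the Berry–Esseen theorem, $\Pr(Y_\mu\in I)=\operatorname{erf}(1/\sqrt2)+O(n^{-1/2})$. The variable $Y_{\mu'}$ is a sum of $m$ independent identical terms, of total variance at least $\gamma^2nc(p_<)$, plus an independent term. Conditioning on that last term gives $\Pr(Y_{\mu'}\in I^+)\le\operatorname{erf}(1/\sqrt2\gamma)+O(n^{-1/2})$. Hence, whatever $\omega$ is,

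$$
\Delta\ge\frac43g-O(n^{-1/2}),\qquad g=\frac14\Big[\operatorname{erf}\frac1{\sqrt2}-\operatorname{erf}\frac1{\sqrt2\gamma}\Big]>0.\tag{8}
$$

Now choose $r=\lceil2vt\rceil$ and a cube $B$ of side $\ell=\lceil4(r+1)/(1-\gamma^{-2/D})\rceil$. Then $|B^{--}|\ge|B|/\gamma^2$, and the error in Eq. (6) vanishes as $t\to\infty$. There are two cases.

- If $c(p)>c(q)$, Eqs. (6) and (8) apply directly to $\rho_B$ and $q^{\otimes B}$.
- If $c(p)<c(q)$, apply $U_B^\dagger$ to both states and trace out $B\setminus B^-$. This cannot increase their distance. It takes $\rho_B$ approximately to $p^{\otimes B^-}$. Since $U_B^\dagger$ is itself a stroke of the form (2) on $B$, Eq. (6) shows that it takes $q^{\otimes B}$ approximately to a unitary image of $q^{\otimes B^{--}}\otimes\omega'$. Equation (8) applies again.

In both cases $\frac12\|\rho_B-q^{\otimes B}\|_1\ge g$ for large $t$. Pinsker's inequality gives $S(\rho_B\|q^{\otimes B})\ge2g^2$. Relative entropy to a product state is superadditive, and the lattice contains $\lfloor L/\ell\rfloor^D$ disjoint cubes. For $\ell\le L$ we conclude that

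$$
\sigma(U)\ge\frac{2g^2}{(2\ell)^D},\qquad \ell=O(t).\tag{9}
$$

***A protocol that meets the bound.*** We construct a stroke on a box of $n$ sites, with sides between $\ell$ and $2\ell$. It will last a time $\ell\,\mathrm{polylog}\,n$ and achieve $\langle K_q\rangle\le ns+\mathrm{polylog}\,n$. It only permutes basis states and uses no ancillas.

*Step 1: recoding a word.* Let $m$ be large, $M=m^2$ and $b=\lceil m\log_2M\rceil$. For a word $x=(x_1,\dots,x_m)$ of levels, put $K_p(x)=-\sum_j\ln p_{x_j}$. Round each term up to a multiple of $1/m$, add, and round up again. This gives an integer $k$ with $K_p(x)\le k\le K_p(x)+2$. Call $x$ typical if $|K_p(x)-ms|\le\epsilon_0m$, for a small fixed $\epsilon_0$.

For each $k$ arising from a typical word, choose positive integers $m_i=mf_i$ with sum $m$ such that

$$
ms(f)\ge k+(d+1)\ln M,\qquad -\sum_im_i\ln q_i\le k+C\ln m+\frac{C(k-ms)^2}{m}.\tag{10}
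$$

To see that they exist, move along the line through $q$ and the uniform distribution. The derivative of the entropy at $q$ along this line is at least $\ln d-s>0$. A displacement of size $O((|k-ms|+\ln m)/m)$ therefore satisfies the first inequality with any prescribed constant margin. Rounding to integers changes $ms(f)$ by only $O(1)$. The second inequality follows from $-\sum_im_i\ln q_i=ms(f)+mS(f\|q)$ and $S(f\|q)\le C|f-q|^2$.

We now map a typical $x$ and any integer $0\le z<2^b$ to a pair $(y,z')$, where the word $y$ contains each level $i$ exactly $m_i$ times. The use of $z$ is borrowed from bits-back coding [22].

1. Put $R_i=\lfloor Mp_i\rfloor$ and $\Pi=\prod_jR_{x_j}$. Write $z=z_0\Pi+e$ with $0\le e<\Pi$. Expand $e$ in mixed-radix digits $0\le e_j<R_{x_j}$. Set $u_j=R_0+\dots+R_{x_j-1}+e_j$, so that $0\le u_j<M$.
2. Sort the positions by $u_j$, breaking ties by $j$. Give the first $m_0$ positions the level $y_j=0$, the next $m_1$ the level $y_j=1$, and so on. Let $\theta_i$ be the smallest $u_j$ with $y_j=i$, and let $\theta_d=M-1$.
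3. Put $R_i'=\theta_{i+1}-\theta_i+1$ and $\Pi'=\prod_i(R'_i)^{m_i}$. The digits $u_j-\theta_{y_j}$, with radices $R'_{y_j}$, encode an integer $e'<\Pi'$. Encode $(\theta_0,\dots,\theta_{d-1})$ as an integer $\theta<M^d$, and set $z'=\theta+M^d(e'+\Pi'z_0)$.

The map is injective. From $(y,z')$ one recovers in turn $\theta$, the radices $R'_i$, the numbers $z_0$ and $u_j$, and finally $x$ and $z$.

The number $z'$ also fits in $b$ bits. For large $m$,

$$
\Pi\ge\tfrac12M^me^{-K_p(x)},\qquad \Pi'\le(M+d)^me^{-ms(f)}\le2M^me^{-ms(f)}.
$$

The bound on $\Pi'$ follows from $\sum_iR'_i\le M+d$ and the Gibbs inequality. Since $\Pi\le2^b$, Eq. (10) gives

$$
z'<M^d\,\Pi'\Big(\frac{2^b}{\Pi}+1\Big)\le 8\cdot2^b\,M^de^{K_p(x)-ms(f)}\le2^b.\tag{11}
$$

If $x$ is drawn from $p^{\otimes m}$, then $\langle(k-ms)^2\rangle=O(m)$. The second part of Eq. (10) therefore gives

$$
\langle K_q(y)\,\mathbf 1_{\rm typical}\rangle\le ms+C\ln m.\tag{12}
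$$

*Step 2: storing $z$.* Take $Cb$ pairs of other sites, which we call donors. Except with probability $e^{-\Omega(b)}$, at least $b$ pairs hold two unequal levels. As in von Neumann's trick [23], the order of the two levels in such a pair is a bit. The first $b$ such pairs define $z$. Replacing $z$ by $z'$ merely exchanges the contents of some pairs.

The resulting map $F$ on the word and donors, and its inverse, have Boolean circuits of size $m\,\mathrm{polylog}\,m$ and depth $\mathrm{polylog}\,m$. To verify this, recall that sorting, multiplication and division with remainder all have circuits of nearly linear size and polylogarithmic depth, in this same sense [24]. Mixed-radix conversion uses a binary tree of products of the radices, with operands of total length $O(m\ln m)$ at each of $O(\ln m)$ levels. The $m_i$ are read from a table with $O(m)$ entries. The donor bits are collected and returned by sorting.

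*Step 3: making the circuit reversible.* Bennett's construction [25] computes $F$ into a blank register and erases the input using $F^{-1}$. It needs $m\,\mathrm{polylog}\,m$ work sites in level 0, and it returns them to level 0. Its gates act on at most three sites and its depth is polylogarithmic.

We obtain the work sites by algorithmic cooling [26]. Since $s<\ln d$, there is a fixed $k_0$ for which the $d^{k_0-1}$ likeliest words of length $k_0$ have total probability at least $0.9$. Permute them onto the words beginning with 0. The first site is then wrong with probability at most $0.1$.

Next group such sites in threes. The $3d-2\le d^2$ triples containing at least two zeros can be permuted onto triples beginning with 0. This reduces an error probability $\epsilon$ to at most $3\epsilon^2$. After $\log_2\ln n+O(1)$ repetitions the error is below $n^{-4}$, at a cost of $O(\ln^2n)$ sites per work site. Once $F$ has been applied, the cooling is run backward, which restores these sites exactly.

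Converting $m$ sites thus involves at most $\Lambda m$ sites in all, with $\Lambda=\mathrm{polylog}\,n$. For $m\ge\ln^2n$, all involved sites being distributed according to $p$, the round fails with probability at most $n^{-2}$. This includes an atypical word, a shortage of donors and a wrong work site.

*Step 4: converting the box.* When $n'$ sites remain unconverted, convert $m=\lfloor n'/\Lambda\rfloor$ of them. Draw the donors and work sites from the other unconverted sites. Afterward, swap each donor pair with probability $1/2$. Stop when $m<\ln^2n$. There are $O(\Lambda\ln n)$ rounds, and $O(\Lambda\ln^2n)$ sites are left over.

To analyze this, compare with an auxiliary process in which a failed round applies only the random swaps. In that process each round preserves the unordered contents of the donor pairs and randomizes their order. The unconverted sites therefore remain exactly independent with distribution $p$, and Eq. (12) holds in every round. The real process agrees with the auxiliary one until the first failure. Since $0\le K_q\le Cn$,

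$$
\langle K_q\rangle\le ns+O(\Lambda\ln^2n)+Cn\cdot O(\Lambda\ln n)\,n^{-2}=ns+\mathrm{polylog}\,n.\tag{13}
$$

Some fixed choice of the random swaps does at least as well as this average.

The circuit has $\mathrm{polylog}\,n$ layers of disjoint gates of bounded size. Any permutation of the sites of the box takes $O(\ell)$ layers of nearest-neighbor swaps [27]. In each layer we can therefore bring the sites of every gate together along a path through the box. Each gate is then a bounded product of nearest-neighbor unitaries [28], and each of these takes time at most $\pi$ under Eq. (2). The total duration is $\ell\,\mathrm{polylog}\,n$.

Finally, tile the lattice with such boxes and run them in parallel, with $\ell=\lfloor t/(\ln t)^{\kappa'}\rfloor$ for a sufficiently large $\kappa'$. Combining Eqs. (9) and (13) gives our first main result.

**Theorem 1.** *If $s(p)=s(q)$ and $c(p)\ne c(q)$, there are positive constants $C_1$, $C_2$ and $\kappa$ such that*

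$$
\frac{C_1}{t^D}\le\sigma_{\min}(t)\le\frac{C_2(\ln t)^\kappa}{t^D}\qquad\text{for }2\le t\le C_1L.\tag{14}
$$

Bounded values of $t$ are covered by monotonicity and by adjusting the constants.

***The maximum power.*** Fix $T_h$, $T_c$ and the states 2 and 3, with $c_2\ne c_3$ and with $\partial s/\partial X\ne0$ at both. The states 4 and 1 are then smooth functions $p_\xi$ and $q_\xi$ of $\xi=\Delta s$, defined for small $\xi$ of either sign. Their heat capacities also differ. A sudden isotherm now costs only $O(\xi^2)$, so the adiabats limit the power.

Let $\delta$ be small, $L\ge\delta^{-3}$ and $\delta^2/2\le\xi\le2\delta$. The symbol $\tilde O$ will hide powers of $\ln(1/\delta)$. We maximize $P$ over all four protocols and their durations. Since a maximizer need not exist, we accept any cycle whose power is at least $1-\xi^\beta$ times the supremum, where $\beta=1/(5D)$, chosen measurably in $\xi$. Its power and efficiency are $P_m$ and $\eta_m$. Put

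$$
W_0=(T_h-T_c)\xi,\qquad \phi=W/W_0 .
$$

Positive work requires $\sigma_{23}<W_0/T_c$, so Eq. (14) forces $\tau\ge\xi^{-1/D}/C$. Conversely, sudden isotherms and adiabats of duration $\tilde O(\xi^{-1/D})$ give $W\ge W_0/2$. Therefore

$$
\frac{\xi^{1+1/D}}{\mathrm{polylog}(1/\xi)}\le P_m\le C\xi^{1+1/D}.\tag{15}
$$

It follows that the maximum-power cycle has $\tau\le W_0/P_m=\tilde O(\xi^{-1/D})$ and $1/\phi=W_0/(P_m\tau)=\tilde O(1)$.

The optimal dissipation is not known to be a pure power of $t$, so we cannot find $\eta_m$ by differentiating it. Instead we reuse the optimal adiabats at a nearby value of $\xi$. The stroke $2\to3$ does not depend on $\xi$. For the stroke $U$ from 4 to 1 we need the following estimate:

$$
\sigma(U;p_{\xi+\epsilon}\to q_{\xi+\epsilon})\le\sigma(U;p_\xi\to q_\xi)+\tilde O(\xi^{5/4}),\qquad|\epsilon|\le\xi.\tag{16}
$$

To prove it, first keep the target fixed and define

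$$
G(\epsilon)=\frac1NS\big(Up_{\xi+\epsilon}^{\otimes N}U^\dagger\,\big\|\,q_\xi^{\otimes N}\big)\ge0 .
$$

Positive work gives $G(0)\le C\xi$. Tile the lattice by boxes $B$ with sides between $\ell$ and $2\ell$, now with $\ell=\lceil vt+\xi^{-1/D}\rceil$. Then $n=\ell^D=\tilde O(1/\xi)$.

Let $K_B=\sum_{j\in B}[-\ln q_\xi^{(j)}-s(q_\xi)]$. By Eq. (5), $U^\dagger K_BU$ equals an operator $O_B$ supported on $O(n)$ sites, up to an error smaller than any power of $\xi$. Hoeffding's inequality gives $\operatorname{Tr}(q_\xi^{\otimes B}e^{K_B^2/Cn})\le2$. The Gibbs variational inequality then gives

$$
\langle O_B^2\rangle\le Cn\big[1+S(\rho_B\|q_\xi^{\otimes B})\big],
$$

where the average is taken in $p_\xi^{\otimes N}$. The relative entropies on the right add up to at most $NG(0)$. By the Cauchy–Schwarz inequality,

$$
\frac1N\sum_B\langle O_B^2\rangle^{1/2}\le C\sqrt{\frac{1+nG(0)}{n}}.\tag{17}
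$$

On the support of $O_B$, the likelihood ratio of the two input states is $\prod_j(1+a_j)$. The $a_j$ are independent and have mean zero, and $a_j=\epsilon a_j'+O(\epsilon^2)$ with $a'_j$ also of mean zero. Products over distinct sets of sites are orthogonal. For $n\epsilon^2\le1$ the ratio is therefore $1+\epsilon\sum_ja_j'+\mathcal R$, with $\langle\mathcal R^2\rangle\le Cn^2\epsilon^4$.

The remainder contributes at most $Cn\epsilon^2\langle O_B^2\rangle^{1/2}$ to the mean of $O_B$. Also, $s(p_{\xi+\epsilon})$ is exactly linear in $\epsilon$. Equations (3) and (17) thus give, for some $G_1$ independent of $\epsilon$,

$$
G(\epsilon)=G(0)+G_1\epsilon+\tilde O(\epsilon^2\xi^{-1/2})+O(\xi^2),\qquad|\epsilon|\le\xi^{3/4}.\tag{18}
$$

Positivity of $G$ at $\epsilon=\pm\xi^{3/4}$ forces $|G_1|=\tilde O(\xi^{1/4})$. Hence $G(\epsilon)\le G(0)+\tilde O(\xi^{5/4})$ for $|\epsilon|\le\xi$.

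It remains to move the target. Let $\bar\rho$ be the site average of the one-site output states. Replacing $q_\xi$ by $q_{\xi+\epsilon}$ adds

$$
S(q_\xi\|q_{\xi+\epsilon})+\operatorname{Tr}\big[(\bar\rho-q_\xi)(\ln q_\xi-\ln q_{\xi+\epsilon})\big]\le C\epsilon^2+C|\epsilon|\sqrt{G(\epsilon)}=O(\xi^{3/2}).
$$

Here we used $S(\bar\rho\|q_\xi)\le G(\epsilon)$ and Pinsker's inequality. This proves Eq. (16).

***The efficiency.*** Take the maximum-power cycle at $\xi\in[\delta^2,\delta]$. Run its two adiabats at the stroke $\xi e^\zeta$, with $\zeta=\pm\delta^{\beta/2}$, and use sudden isotherms. By Eq. (16), the new work is at least $W+\zeta W_0-\tilde O(\xi^{5/4})$. The new period is at most $\tau+4t_0=\tau[1+O(\xi^{1/D})]$. Writing $u=\ln\xi$ and $\Phi(u)=\ln P_m$, we obtain

$$
\Phi(u+\zeta)-\Phi(u)\ge\frac\zeta\phi-\tilde O(\delta^\beta).\tag{19}
$$

Divide by $|\zeta|$ and integrate over $2\ln\delta\le u\le\ln\delta$. The left side reduces to averages of $\Phi$ over two intervals of length $|\zeta|$ at the ends of the range. There $\Phi(u)=(1+1/D)u+O(\ln\ln(1/\delta))$ by Eq. (15). The two signs of $\zeta$ give opposite inequalities, and together they yield

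$$
\frac1{\ln(1/\delta)}\int_{\delta^2}^{\delta}\frac{d\xi}{\xi}\,\frac1\phi=\frac{D+1}D+O\!\left(\frac{\ln\ln(1/\delta)}{\ln(1/\delta)}\right).\tag{20}
$$

Equation (4) implies $T_c\xi+W\le Q_h\le T_h\xi$, that is,

$$
\eta_C+\frac{1-\eta_C}\phi\le\frac{\eta_C}{\eta_m}\le\frac1\phi.\tag{21}
$$

Both bounds are linear in $1/\phi$. Averaging them with Eq. (20) gives our second main result.

**Theorem 2.** *For the QCE above, define the mean efficiency at maximum power by*

$$
\frac1{\bar\eta_m}=\frac1{\ln(1/\delta)}\int_{\delta^2}^{\delta}\frac{d(\Delta s)}{\Delta s}\,\frac1{\eta_m}.
$$

*Then, for any fixed $0<\eta_C<1$ and up to corrections of order $\ln\ln(1/\delta)/\ln(1/\delta)$,*

$$
\boxed{\;\frac{D\,\eta_C}{D+1}\le\bar\eta_m\le\frac{D\,\eta_C}{D+1-\eta_C}\;}\tag{22}
$$

*In particular, if $\eta_m$ has a limit as $\Delta s\to0$, that limit obeys Eq. (22).*

Equations (14) and (22) have the following consequences.

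(i) *Chains, $D=1$.* The law $\Sigma_a/t$ assumed in Ref. [5] is, up to logarithms, the best that any local control can achieve, and Eq. (22) reduces to Eq. (1). No shortcut to adiabaticity of the form (2) gives $t^{-2}$ or exponential decay in the thermodynamic limit. This does not conflict with the $t^{-2}$ law of Ref. [11], which describes the excess over the quantum adiabatic limit of a fixed system.

(ii) *Higher dimensions.* For $\eta_C<1-1/D$, the lower bound in Eq. (22) exceeds the upper bound in Eq. (1). The optimal engine then violates Eq. (1) at arbitrarily small strokes. For example, $D=3$ and $\eta_C=1/2$ give $3/8\le\bar\eta_m\le3/7$, whereas Eq. (1) allows at most $1/3$. The two new bounds agree to first order in $\eta_C$. The usual linear coefficient $1/2$ is thus replaced by exactly $2/3$ in two dimensions and $3/4$ in three.

(iii) *Power-law engines of any stroke.* Suppose that the work lost on branch $j$ is $\mathcal L_j\propto t_j^{-\alpha_j}$ in the thermodynamic limit, with $\alpha_j=1$ on the isotherms. If the heat capacities differ across both adiabats, Theorem 1 forces $\alpha_j\le D$ there. Stationarity of $P$ gives $\alpha_j\mathcal L_j=Pt_j$. Summing over the branches,

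$$
W=\sum_j\alpha_j\mathcal L_j\le D(W_0-W).
$$

Hence $\phi\le D/(D+1)$, and Eq. (21) gives $\eta_m\le D\eta_C/(D+1-\eta_C)$ with no averaging. The formulas of Refs. [7–9] allow any efficiency below $\eta_C$ as the exponent grows. For these engines, locality caps the exponent.

(iv) *Power at a given efficiency.* Equation (4) gives $\eta_C-\eta\ge T_c\sigma_{23}/Q_h$. For any stroke and any cycle with $W>0$ and $2\le\tau\le C_1L$, Theorem 1 then yields

$$
P\le\eta\,T_h\Delta s\left[\frac{T_h\Delta s\,(\eta_C-\eta)}{C_1T_c}\right]^{1/D}.\tag{23}
$$

This involves neither an average nor an assumed dissipation law. Unlike the Lieb–Robinson constraint of Ref. [18], it holds however fast the reservoirs act.

For small strokes with $\eta_C-\eta\ge C\Delta s$, and a sufficiently large lattice, Eq. (23) is attained up to logarithms. To see this, use sudden isotherms and the adiabats constructed above, with $\sigma_{23}$ and $\sigma_{41}$ a small multiple of $\Delta s(\eta_C-\eta)$. The efficiency is then at least $\eta$, and the period is $[\Delta s(\eta_C-\eta)]^{-1/D}$ up to logarithms.

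## III. CONCLUSIONS

We have derived the optimal nonadiabatic dissipation of a lattice QCE from its microscopic dynamics. A change of heat capacity along an adiabat costs an entropy $t^{-D}$ per site, up to logarithms, and no local protocol does better. For small entropy strokes the maximum power scales as $\Delta s^{1+1/D}$, and the mean efficiency at maximum power lies between $D\eta_C/(D+1)$ and $D\eta_C/(D+1-\eta_C)$. The bounds of Ref. [5] are the one-dimensional case.

The results have the following limits:

- The logarithmic gap in Eq. (14) is the reason that Eq. (22) concerns a mean. We have not proved that $\eta_m$ converges pointwise, or that either endpoint is attained beyond first order in $\eta_C$.
- We assumed a substance that is noninteracting and in equilibrium at the four corners of the cycle. The case of equal heat capacities is not covered; it includes uniformly scaled spectra, whose adiabats can be lossless.
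- As usual for externally driven engines, the cost of operating the controls is not counted. Our protocol shows what locality permits and is not meant as a practical design.
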